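\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\def\fA{\mathfrak A}
\def\fB{\mathfrak B}
\def\fC{\mathfrak C}
\def\proof{\noindent{\it Proof.} }
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Hard Core Fluids in the Mean Spherical Approximation:\\
The Scaling Matrix and the Entropy for Arbitrary Mixtures and Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blum and Hernando computed the full scaling matrix $\Gamma$ and the excess entropy of the mean spherical approximation (MSA) for one component and two Yukawa terms. We remove the restrictions on the number of components, on the number of terms, and on the Yukawa form itself. For any mixture of additive hard spheres with an integrable and square integrable tail, an explicit transformation maps the stable MSA solution onto the random phase approximation for point particles with a dressed potential. This transformation preserves the entropy exactly. For $M$ Yukawas of either sign, with inverse ranges $Z={\rm diag}(z_n)$, it gives $\Gamma$ as a matrix square root and the excess entropy density as $-k_B[\tr\Gamma^3/3\pi+\tr Z\Gamma^2/2\pi]$, whatever the diameters. We also obtain the Laplace transforms of the pair distribution functions and a necessary and sufficient algebraic test for the physical root.
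\end{abstract}

\maketitle

\section{Introduction}

The mean spherical approximation (MSA) closes the Ornstein-Zernike (OZ) equation of a hard sphere mixture by setting the direct correlation function outside the cores equal to $-u_{ij}(r)/k_BT$, where $u_{ij}$ is the pair potential. Much of the analytical work concerns the closure
\be
c_{ij}(r)=\sum_{n=1}^M K^{(n)}\delta_i^{(n)}\delta_j^{(n)}\,\frac{e^{-z_n(r-\sigma_{ij})}}{r},\qquad r>\sigma_{ij}.
\label{yuk}
\ee
Waisman \cite{wai} solved the case of one component and $M=1$, and Blum and H{\o}ye \cite{bh78} reduced the general case to algebraic equations. For $M=1$ the solution depends on one scaling parameter $\Gamma$, and the excess entropy density is $-k_B(\Gamma^3/3\pi+z\Gamma^2/2\pi)$ \cite{b80,gin}. For $M>1$, Blum, Vericat and Herrera (BVH92) \cite{bvh} replaced $\Gamma$ by a matrix. The one component fluid was then treated with a diagonal $\Gamma$ \cite{bu,lin}. Blum and Hernando (BH03) \cite{bh03} found the off diagonal elements and the entropy for one component and $M=2$.

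Blum and Arias \cite{ba} later studied the structure of mixtures. They choose the physical branch by a working hypothesis, and note that the one component entropy still contains undetermined integration constants. For general tails, H{\o}ye and Stell \cite{hs} expressed the thermodynamics through the energy, the contact values and the compressibility, and Tang and Lu \cite{tl} solved the OZ equation perturbatively. Blum \cite{b01} has stressed that in the solved cases the entropy is a function of the scaling parameters that does not depend on the geometry.

In this work we prove a general form of that observation. The hard cores can be removed from the MSA by an explicit change of variables (Theorem \ref{t1}). What remains is a system of point particles with a dressed potential (Theorem \ref{t2}) and with the same entropy (Theorem \ref{t4}). For the closure (\ref{yuk}) this yields the whole matrix $\Gamma$ (Theorem \ref{t3}) and a trace formula for the entropy, Eq.~(\ref{trace}), for every $M$ and every mixture.

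The change of variables is modelled on the way the Weyl function of a Schr\"odinger operator on a half line transforms when an interval is cut off. The entropy identity is an analogue of the step-by-step sum rules of Killip and Simon \cite{ks}. No result of that theory is needed below.

\section{Summary of Previous Work}

There are $N$ species, with densities $\rho_i>0$ and diameters $\sigma_i>0$. We write $\sigma_{ij}=(\sigma_i+\sigma_j)/2$ and
\be
\zeta_n=\sum_i\rho_i\sigma_i^n,\qquad \Delta=1-\frac{\pi\zeta_3}{6},\qquad R={\rm diag}(\sigma_i/2),\qquad e_i=\sqrt{\rho_i},
\ee
and assume $\Delta>0$. From now on pair functions are real symmetric $N\times N$ matrices that include the factor $e_ie_j$. Let $\fC$ be the class of those that are radial and lie in $L^1(\mathbb R^3)\cap L^2(\mathbb R^3)$. With a tilde for the Fourier transform, the OZ equation is
\be
S=I+\tilde h=(I-\tilde c)^{-1}.
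\ee

We call $h\in\fC$ a {\it structure} if $S$ is positive definite for all real $k$, including $k=0$. By Wiener's lemma, this is equivalent to $c\in\fC$ and $I-\tilde c>0$. A {\it hard core structure} also satisfies
\be
h_{ij}(r)=-e_ie_j,\qquad r<\sigma_{ij}.
\label{core}
\ee
Its {\it tail} is defined by $v_{ij}=-c_{ij}$ for $r>\sigma_{ij}$ and $v_{ij}=0$ for $r<\sigma_{ij}$. A {\it stable solution} of the MSA is a hard core structure whose tail is $e_ie_ju_{ij}/k_BT$.

\subsection{The Laplace Transforms}

A bar denotes reflection, $\bar f(s)=f(-s)$. For $f\in\fC$ put
\be
\hat f(s)=2\pi\int_0^\infty dr\,r f(r)e^{-sr},\qquad\text{so that}\qquad \tilde f=\frac{\hat f(-s)-\hat f(s)}{s}\quad\text{at } s=ik .
\label{lap}
\ee
Let $\fB$ be the algebra of Laplace transforms of real matrix measures on $[0,\infty)$ with finite mass and first moment. Let $\fA$ be the ideal of $\fB$ formed by the measures with a square integrable density. Then $f\in\fC$ exactly when $\hat f$ is a symmetric element of $\fA$.

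Elements of $\fA$ belong to the Hardy space $H^2$ of the right half plane. They are continuously differentiable on $\re s\ge0$ and vanish there at infinity. On the imaginary axis $\bar f^{\,T}=f^\dagger$. We use two standard facts.

(i) If $f\in\fA$ and $\det(I+f)\ne0$ on $\re s\ge0$, then $(I+f)^{-1}\in I+\fA$. This is Wiener's lemma for the half line \cite{grs}.

(ii) Let $f_t\in\fA$ depend continuously on $t\in[0,t_0]$, with $f_0=0$. If no $\det(I+f_t)$ vanishes on the imaginary axis, then none vanishes on $\re s\ge0$. This is the argument principle.

\subsection{The Hard Sphere Factor}

The case $v=0$ is the Percus-Yevick (PY) equation \cite{leb}, whose solution we mark with the index $0$. Set
\be
B_j=\frac{\pi\sigma_j}{\Delta},\qquad A_j=\frac{2\pi}{\Delta}\Big(1+\frac{\zeta_2B_j}{2}\Big),\qquad
q_{ij}(x)=\frac{A_j}{2}\Big(x^2-\frac{\sigma_i^2}{4}\Big)+B_j\Big(x-\frac{\sigma_i}{2}\Big),
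\ee
\be
\Phi_{ij}(s)=(e^{sR})_{ij}-e_ie_j\int_{-\sigma_i/2}^{\sigma_i/2}dx\,q_{ij}(x)e^{-sx},\qquad
P_{ij}(s)=\frac{e_ie_j}{s^2}\Big[\Big(1+\frac{s\sigma_i}{2}\Big)A_j+sB_j\Big]e^{-s\sigma_i/2}.
\ee
Baxter's solution \cite{bax}, which is valid at least at low density, reads
\be
I-\tilde c_0=\Phi\bar\Phi^T,\qquad \big(\hat h_0+2\pi ee^T/s^2\big)\Phi=P .
\label{py}
\ee
Here $c_0$ is bounded, vanishes outside the cores, and is rational in the densities. We shall need
\be
F=e^{-sR}\Phi,\qquad J=e^{-sR}\,\frac{\Phi-\bar\Phi}{s},\qquad \Theta=\Phi^{-1}\bar\Phi,\qquad
\omega=F^{-1}J=\frac{I-\Theta}{s},
\ee
and the positive definite matrix
\be
\Omega=\frac12R^{-1}+\frac{2\pi}{\Delta}(Re)(Re)^T .
\ee

\begin{lemma}
For every $\Delta>0$, Eq.~(\ref{py}) defines a hard core structure with zero tail. Moreover $F^{\pm1}\in I+\fA$, the matrices $\Theta\in\fB$ and $\omega\in\fA$ are symmetric, $\omega(0)=\Omega^{-1}$, and on the imaginary axis
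\be
\bar\omega\omega+\frac{\omega-\bar\omega}{s}=0 .
\label{om}
\ee
\end{lemma}

\proof With $\xi=(4\pi/3)R^3e$, the integrals of $q$ and $xq$ give
\[
\Phi'(0)=(I+\xi e^T/\Delta)R,\qquad \Phi(0)=2\Phi'(0)\Omega .
\]
Since $\det\Phi'(0)=\det R/\Delta$, the matrix $\Phi(0)$ is invertible, and $\omega(0)=2\Phi(0)^{-1}\Phi'(0)=\Omega^{-1}$.

Replace $\rho_i$ by $t\rho_i$, $0\le t\le1$. For small $t$, the relation $\bar\Phi^TS_0\Phi=I$ and Eqs.~(\ref{lap}), (\ref{py}) give
\[
\bar\Phi^T\Phi+(\bar P^T\Phi-\bar\Phi^TP)/s=I .
\]
This identity and the first of Eqs.~(\ref{py}) are rational in $t$, so they hold up to $t=1$. If $\Phi(ik)x=0$ with $k\neq0$, the identity gives $x^\dagger x=0$. Hence $\det F$ has no zero on the axis, and (ii) and (i) give $F^{-1}\in I+\fA$. In particular $I-\tilde c_0>0$ for all $t$. Therefore $h_0$ is analytic in $t$ as an element of $\fC$, and Eqs.~(\ref{core}) and (\ref{py}) persist up to $t=1$.

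Row $i$ of $F$, and of $e^{-sR}\bar\Phi$, is the transform of a measure on $[0,\sigma_i]$. The two rows agree at $s=0$. Thus $\Theta\in\fB$ and $J,\omega\in\fA$. The symmetry of $\tilde c_0$ means $\Phi\bar\Phi^T=\bar\Phi\Phi^T$, that is, $\Theta=\Theta^T$. Finally $\bar\Theta\Theta=I$, so the two terms of Eq.~(\ref{om}) are $\mp(2I-\Theta-\bar\Theta)/s^2$. \qed

\section{The General Closure}

A star will mark a structure on which no core condition is imposed. We regard it as the random phase approximation (RPA) for point particles with the potential $v_*=-c_*$, so that $S_*=(I+\tilde v_*)^{-1}$. We abbreviate $p=\hat h_*$.

\subsection{Removal of the Cores}

\begin{theorem}\label{t1}
The formula
\be
\hat h=\hat h_0+\Phi^{-T}\,p\,(I-\omega p)^{-1}\,\Phi^{-1}
\label{map}
\ee
is a bijection from the structures $h_*$ that satisfy
\be
\Omega-p(0)>0
\label{stab}
\ee
onto the hard core structures $h$. For such $h_*$ we have $(I-\omega p)^{-1}\in I+\fA$, and
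\be
\bar\Psi^TS\,\Psi=S_*,\qquad\text{where}\quad \Psi=\Phi(I-\omega p).
\label{cong}
\ee
\end{theorem}

\proof For $h\in\fC$ define
\be
y=\Phi^T(\hat h-\hat h_0)\Phi,\qquad U=I+\omega y .
\ee
The core condition says that $e^{sR}(\hat h-\hat h_0)e^{sR}\in\fA$. By the Lemma this is equivalent to $y\in\fA$. Every symmetric $y\in\fA$ arises in this way. On the imaginary axis,
\be
\bar\Phi^TS\Phi=I+\frac{\bar y\bar\Theta-\Theta y}{s}=\bar U^TU+\frac{\bar yU-\bar U^Ty}{s}.
\label{key}
\ee
The first equality follows from Eq.~(\ref{lap}). To check the second, expand the right side. The terms quadratic in $y$ cancel by Eq.~(\ref{om}), and the linear ones combine through $s\omega=I-\Theta$. If $U$ is invertible, then $p=yU^{-1}$ is symmetric and $U^{-1}=I-\omega p$. Equation (\ref{key}) then becomes $\bar\Phi^TS\Phi=\bar U^TS_*U$, which is Eq.~(\ref{cong}). It remains to prove invertibility in each direction.

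{\it From $h_*$ to $h$.} For $0\le t\le1$, $th_*$ is again a structure that satisfies (\ref{stab}). By (i) and (ii) it is therefore enough to show that $I-\omega p$ is invertible on the axis for every such structure. At $s=0$ it equals $\Omega^{-1}(\Omega-p(0))$, which is invertible. At $s=ik\ne0$, suppose that $x=\omega w$ with $w=px$. Then
\[
x^\dagger S_*x=w^\dagger\big[\bar\omega\omega+(\omega-\bar\omega)/s\big]w=0,
\]
so $x=0$. Thus $y=p(I-\omega p)^{-1}\in\fA$. The corresponding $h$ obeys the core condition, and $S>0$ by Eq.~(\ref{cong}).

{\it From $h$ to $h_*$.} Put $U_t=I+t\omega y$. It corresponds to the hard core structure with $S_t=(1-t)S_0+tS>0$. If $U_t(ik)x=0$ with $k\ne0$, Eq.~(\ref{key}) gives $(\Phi x)^\dagger S_t\Phi x=0$, so $x=0$.

Suppose that $U_t(0)$ first becomes singular at some $t_1\le1$. For $t<t_1$, (ii) and (i) show that $p_t=tyU_t^{-1}\in\fA$, and by Eq.~(\ref{cong}) it defines a structure $S_{*t}>0$. The symmetric matrix
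\[
\Omega-p_t(0)=\Omega\,U_t(0)^{-1}
\]
is nonsingular and starts at $\Omega$, so it stays positive definite.

It is also bounded above. Indeed, $I+2[p_t(0)-p_t(s)]/s$ is analytic for $\re s>0$, continuous up to the axis, and tends to $I$ at infinity. Its Hermitian part on the axis is $S_{*t}>0$. The minimum principle for harmonic functions then gives
\[
p_t(0)\ge p_t(s)-\tfrac12sI\qquad\text{for real } s>0 .
\]
Fix $s$ so large that $\|\omega(s)y(s)\|\le1/2$. The right side is then bounded uniformly in $t$. Hence $U_t(0)^{-1}$ stays bounded as $t\to t_1$, a contradiction.

So there is no such $t_1$, and the conclusions above hold at $t=1$. The two constructions are inverse to each other. \qed

\subsection{The Dressed Potential}

Define
\be
H=e^{-sR}\Psi=F-Jp,\qquad V=e^{sR}\,\hat v\,e^{sR}.
\ee
By Theorem \ref{t1}, $H^{\pm1}\in I+\fA$. The function $V\in\fA$ is the transform of the tail with distance measured from contact. For a two sided Laplace transform, $[\;\cdot\;]_+$ denotes the part that comes from the positive half line.

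\begin{theorem}\label{t2}
The tail $v$ of $h$ and the potential $v_*$ of $h_*$ are related by the equivalent formulas
\be
\hat v_*=\big[\bar H^{-1}V\bar H^{-T}\big]_+,\qquad V=\big[\bar H\,\hat v_*\bar H^{T}\big]_+ .
\label{dress}
\ee
\end{theorem}

\proof We have $\Psi=\Phi-(\Phi-\bar\Phi)p/s$, and $(\Phi-\bar\Phi)/s$ is even. Hence $\Psi-\bar\Psi=(\Phi-\bar\Phi)S_*$. We use this to eliminate $\bar\Psi^T$ from $I-\tilde c=\Psi S_*^{-1}\bar\Psi^T$, and find
\be
I+\tilde v_*=H^{-1}e^{-sR}(I-\tilde c)e^{-sR}H^{-T}+\big[U(I-\Theta)\big]^T .
\label{split}
\ee
Write $c=c_{\rm in}-v$, with $c_{\rm in}$ supported in the cores. Then $e^{-sR}\hat c_{\rm in}(-s)e^{-sR}\in\fA$, while $e^{-sR}\hat v(-s)e^{-sR}=\bar V$. Multiplying Eq.~(\ref{split}) by $s$ and using Eq.~(\ref{lap}), we get
\[
\hat v_*(-s)-H^{-1}\bar VH^{-T}\in\fB+s\fB .
\]
Let $W=[\bar H^{-1}V\bar H^{-T}]_+$. Since $H^{-1}\bar VH^{-T}-\bar W\in\fA$, the function $\hat v_*(-s)-W(-s)$ continues analytically into the right half plane with at most linear growth. In the left half plane it is analytic and vanishes at infinity. By the theorems of Morera and Liouville it is zero.

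Multiplication by $\bar H^{\pm1}$ or its transpose preserves support on the negative half line. The two maps in Eq.~(\ref{dress}) are therefore inverse to each other. \qed

Thus the stable solutions of the MSA, for all tails in $\fC$, are parametrized explicitly by the potentials $v_*$ with $I+\tilde v_*>0$ that satisfy (\ref{stab}). If we put $H\simeq F$ and $p\simeq-\hat v_*$ and keep first order terms, we recover the approximation of Tang and Lu \cite{tl}.

Dressing does not mix exponentials. Let $H^{-1}$ be the transform of the measure $\kappa$, and $V$ that of the function $\varphi$. The first of Eqs.~(\ref{dress}) says that
\[
2\pi r\,v_*(r)=\iint\kappa(dx)\,\varphi(r+x+x')\,\kappa(dx')^T .
\]
Let $C$ be a symmetric matrix measure on $\re z>0$ with $\int|C(dz)|/\re z<\infty$. By Fubini's theorem,
\be
2\pi r\,v_{ij}(r)=\int e^{-z(r-\sigma_{ij})}C_{ij}(dz)
\quad\Longleftrightarrow\quad
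2\pi r\,v_*(r)=\int e^{-zr}H(z)^{-1}C(dz)H(z)^{-T},
\label{expo}
\ee
where the left formula is meant for $r>\sigma_{ij}$. This covers the Lennard-Jones tail and all powers $r^{-m}$ with $m>3$, with no need to fit them by Yukawas.

\section{Symmetry}

We return to the closure (\ref{yuk}). The terms may be real, with either sign of $K^{(n)}$, or may come in complex conjugate pairs. We require $\re z_n>0$. The $z_n$ need not be distinct. Since any symmetric matrix of amplitudes is a sum of rank one terms, the factored form is no restriction.

Let $\delta_n$ be the vector with components $(-4\pi K^{(n)}\rho_i)^{1/2}\delta_i^{(n)}$. It is real for a repulsive term and imaginary for an attractive one. For a conjugate pair we choose conjugate vectors. An $M\times N$ matrix $X$ with rows $X_n^T$ is {\it admissible} if the $X_n$ have these same reality properties. Transposes and dot products involve no complex conjugation. Put
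\be
Z={\rm diag}(z_n),\qquad {\cal I}^{(n)}=F(z_n),\qquad {\cal J}^{(n)}=J(z_n).
\ee

\begin{theorem}\label{t3}
The closure (\ref{yuk}) has a stable solution if and only if some admissible $X$ satisfies the following three conditions.

(a) $Z^2+XX^T$ has no eigenvalue in $(-\infty,0]$. Its principal square root $\Lambda$ then defines the symmetric matrix
\be
\Gamma=\tfrac12(\Lambda-Z),\qquad 4\Gamma^2+2(Z\Gamma+\Gamma Z)=XX^T .
\label{ric}
\ee

(b) For every $n$,
\be
{\cal I}^{(n)}X_n-{\cal J}^{(n)}\Pi_n=\delta_n,\qquad \Pi_n=-\sum_m\Gamma_{nm}X_m .
\label{lin}
\ee

(c) The $N\times N$ matrix $\Omega+\frac12X^T\Lambda^{-1}X$ is positive definite.

\noindent There is at most one such $X$, and the pair correlations are
\be
\hat h=\hat h_0-\tfrac12\,\Phi^{-T}X^T\big[s+\Lambda+\tfrac12X\omega X^T\big]^{-1}X\,\Phi^{-1}.
\label{gs}
\ee
\end{theorem}

\proof Given a stable solution, set $X_n=H(z_n)^{-1}\delta_n$. This $X$ is admissible because $H$ is the transform of a real measure. The tail has $V=\frac12\sum_n\delta_n\delta_n^T/(s+z_n)$, so Eq.~(\ref{expo}) gives
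\be
\tilde v_*=X^T(Z^2+k^2)^{-1}X,\qquad
\det(I+\tilde v_*)=\frac{\det(Z^2+XX^T+k^2)}{\det(Z^2+k^2)} .
\label{vstar}
\ee
The determinant does not vanish for real $k$, which proves (a). The principal root of a symmetric matrix is a polynomial in it, so $\Lambda$ is symmetric. Inverting $I+\tilde v_*$, we obtain
\be
S_*=I-X^T(\Lambda^2+k^2)^{-1}X,\qquad p(s)=-\tfrac12X^T(s+\Lambda)^{-1}X .
\label{pstar}
\ee
Condition (\ref{stab}) is now (c), and Eq.~(\ref{map}) is Eq.~(\ref{gs}).

Let $\epsilon_n$ be the $n$th unit vector of $\mathbb R^M$. Then $XX_n=XX^T\epsilon_n=(\Lambda^2-z_n^2)\epsilon_n$, so that
\be
p(z_n)X_n=-\tfrac12X^T(\Lambda-z_n)\epsilon_n=\Pi_n .
\label{pi}
\ee
Since $H=F-Jp$, the equation $H(z_n)X_n=\delta_n$ is exactly (b).

Conversely, let an admissible $X$ satisfy (a)--(c), and define $v_*$ by Eq.~(\ref{vstar}). The matrix $I+\tilde v_*$ is real, symmetric and nonsingular, and it tends to $I$ as $k\to\infty$. It is therefore positive definite. By (c), Theorem \ref{t1} produces a hard core structure. By (b) and Eq.~(\ref{pi}), $H(z_n)X_n=\delta_n$, so Eq.~(\ref{expo}) shows that its tail is that of (\ref{yuk}).

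The stable solution is unique, by Eq.~(\ref{breg}) below. It determines $H$, and hence $X$. \qed

Once the factors $(-4\pi K^{(n)}\rho_i)^{1/2}$ are removed, Eqs.~(\ref{lin}) take the form of the linear and scaling relations of BVH92. Removing them conjugates $\Gamma$ by a diagonal matrix, which does not affect the traces used below. When $M>N$ those relations do not fix $\Gamma$, and Eq.~(\ref{ric}) supplies the rest.

The usual test for the physical root is that the determinant of the full Baxter factor, a transcendental function, have no zeros in a half plane \cite{pas}. Conditions (a) and (c) replace it by two finite eigenvalue problems.

The off diagonal elements can be written down directly. Since $\Lambda$ commutes with $Z^2+XX^T$, we have $\Lambda Z^2-Z^2\Lambda=XX^T\Lambda-\Lambda XX^T$. Row $n$ of $\Lambda X$ is $z_nX_n-2\Pi_n$. Hence, for $z_n\ne z_m$,
\be
\Gamma_{nm}=\frac{X_n\cdot X_m}{2(z_n+z_m)}+\frac{X_n\cdot\Pi_m-\Pi_n\cdot X_m}{z_n^2-z_m^2}.
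\label{off}
\ee

\section{The One Component Case: Explicit Matrix Results}

Let $N=1$, with distinct $z_n$ and nonzero $\delta_n$. As in BH03, write $\Pi_n=-{\cal G}_nX_n$. Equations (\ref{lin}) and (\ref{off}) give, for every $M$ and for $m\neq n$,
\be
X_n=\frac{\delta_n}{{\cal I}^{(n)}+{\cal G}_n{\cal J}^{(n)}},\qquad
\Gamma_{nm}=X_nX_m\,\frac{z_n-z_m+2{\cal G}_n-2{\cal G}_m}{2(z_n^2-z_m^2)},\qquad
\Gamma_{nn}={\cal G}_n-\sum_{m\ne n}\Gamma_{nm}\frac{X_m}{X_n}.
\ee
The whole matrix is thus explicit in the $M$ numbers ${\cal G}_n$.

To compare with BH03, define $\beta_n$ by
\be
a(s)=\frac{\det(s+\Lambda)}{\det(s+Z)}=1+\sum_n\frac{\beta_n}{s+z_n}.
\ee
By Eq.~(\ref{vstar}), $a\bar a=1+\tilde v_*$. The residues at $s=-z_n$ give
\be
X_n^2=2z_n\beta_n\Big[1+\sum_m\frac{\beta_m}{z_n+z_m}\Big],
\ee
which is the closure equation of BH03.

For $M=2$ put $s_{12}=z_1+z_2$, $z_{12}=z_1-z_2$, $\beta_s=\beta_1+\beta_2$ and $\beta_{12}=\beta_1-\beta_2$. Then $\ell=\tr\Lambda$ and $D=\det\Lambda$ satisfy
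\be
\ell=s_{12}+\beta_s,\qquad D+z_1^2=z_1\ell-z_{12}\beta_1,\qquad D+z_2^2=z_2\ell+z_{12}\beta_2 .
\label{two}
\ee
The Cayley-Hamilton theorem gives $\ell\Lambda=Z^2+XX^T+DI$. Applying this to $X$, with $X^TX=\ell^2-2D-z_1^2-z_2^2$, we find
\be
2{\cal G}_1=\beta_s-\chi_{12}\beta_2,\qquad 2{\cal G}_2=\beta_s+\chi_{12}\beta_1,\qquad
\chi_{12}=\frac{z_{12}}{s_{12}+2\tr\Gamma}.
\ee
These are the relations that BH03 obtain from their symmetry conditions.

\section{Thermodynamics by Parameter Integration}

\subsection{Arbitrary Tails}

For two structures define
\be
{\cal D}(S_1|S_2)=\frac12\int\frac{d^3k}{(2\pi)^3}\Big[\tr S_1S_2^{-1}-N-\ln\det S_1S_2^{-1}\Big].
\ee
The integrand is nonnegative and vanishes only where $S_1=S_2$. The integral is finite, because $S_1-S_2\in L^2$ and $S_1^{\pm1}$, $S_2^{\pm1}$ are bounded. For a hard core structure put
\be
\Sigma(h)={\cal D}(S|S_0),\qquad {\cal E}(v,h)=\frac12\int d^3r\,\tr\big[v\,(h+ee^T)\big].
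\ee
Here ${\cal E}$ is the excess energy density divided by $k_BT$.

We first recall why $-k_B\Sigma$ is the entropy. This is the variational principle of Andersen and Chandler \cite{ac}. Let $h_1,h_2$ be hard core structures, and let $v_2$ be the tail of $h_2$. Subtracting the definitions and applying Parseval's identity gives
\[
{\cal D}(S_1|S_2)-\Sigma(h_1)+\Sigma(h_2)=\frac12\int d^3r\,\tr\big[(h_1-h_2)(c_0-c_2)\big].
\]
Inside the cores $h_1=h_2$, and outside them $c_0-c_2=v_2$. Hence
\be
\big[{\cal E}(v_2,h_1)+\Sigma(h_1)\big]-\big[{\cal E}(v_2,h_2)+\Sigma(h_2)\big]={\cal D}(S_1|S_2).
\label{breg}
\ee
A stable solution is therefore the only minimizer of ${\cal E}+\Sigma$, and in particular it is unique (compare \cite{pas}).

The energy route presupposes a stable solution $h_t$ for each tail $tv$, $0\le t\le1$. Let $f(t)=t{\cal E}(v,h_t)+\Sigma(h_t)$. For $t'<t$ the minimum property gives
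\[
(t-t'){\cal E}(v,h_t)\le f(t)-f(t')\le(t-t'){\cal E}(v,h_{t'}).
\]
So ${\cal E}(v,h_t)$ is monotone, and $f(1)=\int_0^1{\cal E}(v,h_t)\,dt$ because $f(0)=0$. Thus $k_BTf(1)$ is the energy route free energy density in excess of hard spheres, and the excess entropy density is $\Delta{\cal S}=-k_B\Sigma$. There is no undetermined constant.

\begin{theorem}\label{t4}
For every hard core structure, $\Sigma(h)={\cal D}(S_*|I)$. The excess entropy of the MSA is therefore the RPA entropy of the dressed point particles,
\be
\Delta{\cal S}=-\frac{k_B}{2}\int\frac{d^3k}{(2\pi)^3}\Big[\ln\det(I+\tilde v_*)-\tr\tilde v_*(I+\tilde v_*)^{-1}\Big].
\label{ring}
\ee
\end{theorem}

\proof Since $S_0^{-1}=\Phi\bar\Phi^T$, Eqs.~(\ref{key}) and (\ref{cong}) give, at $s=ik$,
\[
\tr SS_0^{-1}-N=-2\re\frac{\tr\Theta y}{s},\qquad
\ln\det SS_0^{-1}=\ln\det S_*+2\re\ln\det U .
\]
Also $\tr S_*-N=-2\re(\tr p/s)$. The integrands of $\Sigma(h)$ and ${\cal D}(S_*|I)$ therefore differ by $2\re\psi$, where
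\[
\psi=\frac{\tr(p-\Theta y)}{s}-\ln\det U .
\]
We take the branch of the logarithm that is analytic in $\re s>0$ and vanishes at infinity. It exists because $\det U$ has no zeros in the closed half plane.

From $\Theta y=y-s\omega y$ and $p-y=-p\omega y$ we get
\[
s^2\psi=-\tr\big[p(I-\Theta)y\big]+s^2\big[\tr\omega y-\ln\det(I+\omega y)\big].
\]
This function is analytic for $\re s>0$ and continuous for $\re s\ge0$. Since $s\omega=I-\Theta$ is bounded, it is $O(\|p\|\|y\|+\|y\|^2)$ for large $|s|$. Both $p$ and $y$ are in $H^2$, so $s^2\psi$ is in the Hardy space $H^1$. The integral of an $H^1$ function along the imaginary axis is zero. Hence
\[
\Sigma(h)-{\cal D}(S_*|I)=\frac{1}{4\pi^2}\re\int_{-\infty}^\infty dk\,k^2\psi(ik)=0 .
\]
\qed

The diameters enter Eq.~(\ref{ring}) only through $v_*$. This is the precise sense in which the MSA entropy is independent of the geometry.

\subsection{Yukawa Tails}

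We insert Eqs.~(\ref{vstar}) and (\ref{pstar}) in Eq.~(\ref{ring}). For $\re\lambda>0$,
\[
\int_0^\infty dk\,\Big[k^2\ln\Big(1+\frac{\lambda^2}{k^2}\Big)-\lambda^2\Big]=-\frac{\pi\lambda^3}{3},\qquad
\int_0^\infty\frac{\lambda^2\,dk}{k^2+\lambda^2}=\frac{\pi\lambda}{2}.
\]
These formulas extend to matrices with spectrum in the right half plane. With $XX^T=\Lambda^2-Z^2$ they give
\be
\Sigma=\frac{\tr(\Lambda^2-Z^2)\Lambda}{8\pi}-\frac{\tr(\Lambda^3-Z^3)}{12\pi}
=\frac{\tr(\Lambda^3-3Z^2\Lambda+2Z^3)}{24\pi}.
\label{lamb}
\ee
Substituting $\Lambda=Z+2\Gamma$, we obtain for every $M$ and every mixture
\be
\boxed{\;\Delta{\cal S}=-k_B\left[\frac{\tr\Gamma^3}{3\pi}+\frac{\tr Z\Gamma^2}{2\pi}\right].}
\label{trace}
\ee

For the energy put $b_n=[{\cal I}^{(n)}]^{-1}\delta_n=(I-\omega p)(z_n)X_n$. By Eq.~(\ref{pi}), $y(z_n)b_n=\Pi_n$. Therefore
\be
{\cal E}(v,h)-{\cal E}(v,h_0)=\frac1{4\pi}\sum_n b_n\cdot y(z_n)b_n=\frac1{4\pi}\sum_n b_n\cdot\Pi_n .
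\label{ener}
\ee
The term ${\cal E}(v,h_0)$ is explicit from Eq.~(\ref{py}), so the free energy is known in closed form in terms of $X$ and $\Gamma$.

The variational equation $\partial({\cal E}+\Sigma)/\partial\Gamma=0$, noted in \cite{b01} for the cases then solved, also follows. Regard Eqs.~(\ref{lin}), in the form $X_n+\omega(z_n)(\Gamma X)_n=b_n$, as defining $X$ for a symmetric $\Gamma$, wherever this linear system is nonsingular. Since $\omega$ and $\Gamma$ are symmetric, Eqs.~(\ref{ener}) and (\ref{trace}) give
\[
d{\cal E}=-\frac{1}{4\pi}\tr\big(XX^Td\Gamma\big),\qquad
d\Sigma=\frac1{4\pi}\tr\big[(4\Gamma^2+2Z\Gamma+2\Gamma Z)\,d\Gamma\big].
\]
Stationarity is thus the quadratic equation in (\ref{ric}).

For $M=1$, Eq.~(\ref{trace}) is Ginoza's formula \cite{gin}. For $N=1$ and $M=2$, the relations $\ell\Lambda=\Lambda^2+DI$ and $\det(\Lambda^2-Z^2)=0$ give
\[
\tr\Lambda^3=\ell^3-3\ell D,\qquad \tr Z^2\Lambda=(z_1^2+z_2^2)\ell-\frac{(D+z_1^2)(D+z_2^2)}{\ell}.
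\]
With Eqs.~(\ref{two}) and (\ref{lamb}) we arrive at
\be
\Delta{\cal S}=-\frac{k_B}{4\pi}\left[\frac{\beta_s^3}{6}+\frac{\beta_s}{4}(\beta_ss_{12}+\beta_{12}z_{12})
-\frac{z_{12}^2(\beta_s^2-\beta_{12}^2)}{8(\beta_s+s_{12})}\right].
\ee
The bracket is the final result of BH03. The prefactor is printed there as $k_B/2\pi$, but the limit $\beta_2=0$, $\beta_1=2\Gamma$ agrees with the one Yukawa formula only for $k_B/4\pi$. The agreement that BH03 found between the diagonal and the nondiagonal treatments is also explained. By Theorem \ref{t4} the entropy depends only on $1+\tilde v_*=a\bar a$, that is, on the $\beta_n$ and $z_n$, and not on the matrix chosen to represent them.

These results concern stable solutions, which need not exist for every tail. For the closure (\ref{yuk}), Theorem \ref{t3} turns existence into a finite algebraic question. For other tails, Eq.~(\ref{dress}) is an exact nonlinear equation for $v_*$, which we have not solved in closed form. Unscreened Coulomb tails and nonadditive cores lie outside our hypotheses.

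\end{document}
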